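\documentclass[reprint,amsmath,amssymb,aps,prb]{revtex4-2}
\newcommand{\rs}{r_\text{s}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Exact large-separation interaction energy of electron-electron biwire systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two parallel quantum wires attract each other because their charge fluctuations are correlated. Variational Monte Carlo energies of infinitely thin biwires have been fitted by a form that decays as $d^{-2}$ with the separation $d$. The random phase approximation gives an extra logarithm, but it contains a wire radius that this model lacks. Here we derive matching upper and lower bounds for the full many-electron Hamiltonian in the thermodynamic limit. We prove that at every density parameter $\rs$ the interaction energy per electron is $-\sqrt{\rs}/\{16\pi d^2[\ln(c_0d/\rs)+c]^{3/2}\}$, where $c_0=e^{5/2+\gamma}/4\approx5.42$ and $c$ stays bounded as $d\to\infty$. We also bound $c$ on both sides. The upper bound is fixed by the equation of state of one wire. Both bounds vanish as $\rs^{-1/2}$ at low density, where the length inside the logarithm is therefore determined. The decay is strictly faster than $d^{-2}$, and its leading coefficient is not changed by intrawire correlation of any strength.
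\end{abstract}

\maketitle

\section{Introduction}

Electrons in one dimension (1D) screen the Coulomb interaction poorly. A single wire is strongly correlated and close to a Wigner crystal \cite{Schulz,Lee}, and its long-wavelength charge fluctuations produce unusually long-ranged forces on a second wire. The simplest model of these forces is the electron-electron biwire (EEBW), a pair of parallel 1D electron gases with density parameter $\rs$ and separation $d$.

Most theories of this attraction sum the zero-point energies of coupled plasmons \cite{Chang,Dobson}. In the random phase approximation (RPA), Dobson, White, and Rubio \cite{Dobson} found the energy per electron
\begin{equation}
\Delta E\approx-\frac{\sqrt{\rs}}{16\pi d^2[\ln(2.39\,d/b)]^{3/2}}
\label{rpa}
\end{equation}
for wires of radius $b$. They argued that the power law survives beyond the RPA unless the exchange-correlation kernel is unexpectedly long-ranged. Recent work on several wires uses the same plasmon picture \cite{clusters}. Rigorous results on van der Waals forces exist for atoms and molecules \cite{LT,AS}, but we know of no proof for infinite, gapless wires.

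Simulations of infinitely thin wires have not settled the question. Drummond and Needs \cite{DN} fitted diffusion Monte Carlo data to $d^{-p}$ times a logarithmic factor, finding $p=2.28$, 1.98, and 2.17 at $\rs=1$, 3, and 10. They could not test the prefactor of Eq.~(\ref{rpa}), because $b$ is arbitrary in this model. Sharma \textit{et al.}\ \cite{Sharma} calculated variational Monte Carlo (VMC) energies for $0.1\le\rs\le20$ and $d\le1$ a.u., and concluded that $\Delta E$ decays as $d^{-2}$.

In this paper we prove the large-$d$ law for the Hamiltonian of Ref.~\cite{Sharma} at every density, with no assumption about the response functions or the excitation spectrum. We also bound the length that replaces $b$, and determine it in the low-density limit.

Section~\ref{model} defines the model and Sec.~\ref{method} sets out the method. In Sec.~\ref{results} we state and prove the result and compare it with published data. Section~\ref{concl} gives our conclusions. Two longer estimates are proved in the appendices.

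\section{Biwire model}\label{model}

We use Hartree atomic units. Each wire holds an odd number $N$ of spin-polarized electrons in a periodic cell of length $L=Na$, with a neutralizing background. Here $a=2\rs=1/n$. States of finite energy vanish when two electrons in the same wire meet \cite{Lee}. We may therefore replace the antisymmetric wave functions by symmetric ones with the same nodes.

Label the electrons of one wire so that $x_1<\dots<x_N<x_1+L$. Put $x_{i+N}=x_i+L$ and $r_{ij}=x_{i+j}-x_i$. Unless stated otherwise, sums run over $1\le i\le N$ and $j\ge1$. For each $j$,
\begin{equation}
\textstyle\sum_i(r_{ij}-ja)=0.
\label{zero}
\end{equation}
Measured from the energy of the static lattice, the Ewald Hamiltonian of a monowire is
\begin{equation}
H=-\frac12\sum_i\frac{\partial^2}{\partial x_i^2}+U,\qquad
U=\sum_{i,j}\Big(\frac1{r_{ij}}-\frac1{ja}\Big).
\end{equation}
At fixed center of mass the ordered configurations form a simplex, on which $U$ is convex and nonnegative. The ground state $\Psi_0$ is positive and unique. We write its energy as $E_0=N\varepsilon_N=N(\varepsilon_\text{kin}+\varepsilon_\text{pot})$.

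Let $e_\alpha$ run over the functions $\sqrt{2/L}\cos kx$ and $\sqrt{2/L}\sin kx$ with $k>0$, and let $q_\alpha=\sum_ie_\alpha(x_i)$. The interwire potential $w=(x^2+d^2)^{-1/2}$ has Fourier transform $\hat w(k)=2K_0(|k|d)$. Including the backgrounds,
\begin{equation}
H_\text{bi}=H_1+H_2+W[w],\quad W[w]=\sum_\alpha\hat w(k)q_{1\alpha}q_{2\alpha}.
\end{equation}
If $E_\text{bi}$ is its ground-state energy, the interaction energy per electron is $\Delta E_N=(E_\text{bi}-2E_0)/2N$. Appendix~\ref{fse} shows that $\varepsilon=\lim\varepsilon_N$ and $\Delta E=\lim\Delta E_N$ exist, and that
\begin{equation}
|\Delta E_N-\Delta E|\le Cd\,N^{-1/5}\qquad(N\ge d^5,\ d\ge1).
\label{size}
\end{equation}
In the convention of Ref.~\cite{Sharma}, $\varepsilon=E_\text{mono}-(\gamma-\ln4\rs)/2\rs$, where $\gamma$ is Euler's constant.

\section{Method}\label{method}

The lower bound rests on a static inequality for one wire, which follows from convexity. The upper bound uses a trial wave function in which one wire is deformed according to the configuration of the other.

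We fix $\rs$, let $d\to\infty$, and write $\ell=\ln d$. By Eq.~(\ref{size}), we may take $d^{20}\le N\le2d^{20}$ at the cost of an error $O(d^{-3})$. Constants $C$, and those implied by $\lesssim$, depend only on $\rs$. A quantity is called \textit{negligible} if it vanishes faster than every power of $1/d$. Parentheses $(\cdot,\cdot)$ denote the $L^2$ product on the cell. A function of $k$ acts as a convolution, and its \textit{kernel norm} is the $L^1$ norm of its inverse Fourier transform.

\subsection{Transport inequality}

Throughout, $y$ is a configuration drawn from $\Psi_0^2$. We put $s_{ij}=y_{i+j}-y_i$ and $\delta_{ij}=r_{ij}-s_{ij}$. The height of $1/r$ above its tangent at $s$ is
\begin{equation}
\beta(r,s)=\frac{(r-s)^2}{rs^2},
\end{equation}
and we write $\beta_{ij}=\beta(r_{ij},s_{ij})$.

\textbf{Lemma 1.} \textit{For any normalized state $\psi$ on the simplex, there is a joint distribution of $x\sim|\psi|^2$ and $y\sim\Psi_0^2$ such that}
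\begin{equation}
\Big\langle\sum_{i,j}\beta_{ij}\Big\rangle\le\langle\psi|H|\psi\rangle-E_0 .
\label{transport}
\end{equation}

This is a ground-state version of a transport inequality of Bobkov and Ledoux \cite{BoLe}, and we adapt their argument.

\textit{Proof.} Let $z=(1-\lambda)y+\lambda x$ with $0<\lambda<1$. The Pr\'ekopa-Leindler inequality states that if $f_\lambda(z)\ge f_0(y)^{1-\lambda}f_1(x)^\lambda$ for all $x,y$, then $\int f_\lambda\ge(\int f_0)^{1-\lambda}(\int f_1)^\lambda$. Following Brascamp and Lieb \cite{BL}, apply it to the Trotter product for the integrated heat kernel. The Gaussian factors and the indicator of the simplex are log-concave. In the long-time limit one finds that $U_\lambda(z)\le(1-\lambda)U_0(y)+\lambda U_1(x)$ implies the same inequality between the ground-state energies of the three potentials.

Define the cost
\[
\beta_\lambda(x,y)=[(1-\lambda)U(y)+\lambda U(x)-U(z)]/\lambda\ge0 .
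\]
Let $F$ and $G$ be bounded and continuous, with $G(y)-F(x)\le\beta_\lambda(x,y)$. We may then take $U_\lambda=U$, $U_0=U-\lambda G/(1-\lambda)$, and $U_1=U+F$. Using $\Psi_0$ and $\psi$ as trial states for $U_0$ and $U_1$ gives
\[
\av{G}_{\Psi_0}-\av{F}_\psi\le\av{H}_\psi-E_0 .
\]
By Kantorovich duality \cite{Villani}, the supremum of the left side equals the minimum of $\av{\beta_\lambda}$ over joint distributions. As $\lambda\downarrow0$, $\beta_\lambda$ increases to $\sum\beta_{ij}$. Any weak limit point of the minimizers therefore satisfies Eq.~(\ref{transport}). $\square$

\subsection{Fluctuations of a monowire}

Because $U$ is convex, $\Psi_0^2$ and its marginals are log-concave \cite{BL}. A positive log-concave variable satisfies $\av{s^p}\le p!\av{s}^p$ \cite{KPB}. It deviates from its mean by more than $\lambda$ standard deviations with probability at most $e^{1-\lambda}$ \cite{LV}. Log-concavity has been used in a similar way for classical 1D gases \cite{Pei}. By symmetry $\av{s_{ij}}=ja$, so
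\[
m_j=\av{s_{ij}^3}/(ja)^3\quad\text{satisfies}\quad1\le m_j\le6 .
\]

\textbf{Lemma 2.} \textit{With an absolute constant $A_0$,}
\begin{equation}
\operatorname{Var}s_{ij}\le A_0a^{3/2}\ln2j,\qquad
m_j-1\le\frac{A_0\ln2j}{a^{1/2}j^2}.
\label{var}
\end{equation}

\textit{Proof.} Let $F=\sum_if_i(r_{i1}-a)$ and $\psi\propto(1+\eta F)\Psi_0$. To leading order in $\eta$, the mean of $F$ is $2\eta\av{F^2}_{\Psi_0}$ and the excess energy is $\frac12\eta^2\sum_i(f_i-f_{i-1})^2$. For the joint distribution of Lemma~1, the Cauchy-Schwarz inequality gives
\[
\av{F}_\psi^2\le\Big\langle\sum_i\beta_{i1}\Big\rangle\sum_if_i^2\av{r_{i1}s_{i1}^2}.
\]
By H\"older's inequality, $\av{r_{i1}s_{i1}^2}\le6a^3+O(\eta)$. Letting $\eta\to0$,
\[
\av{F^2}_{\Psi_0}^2\le\tfrac34a^3\sum_if_i^2\,\sum_i(f_i-f_{i-1})^2 .
\]
The covariance matrix of the gaps is circulant, so its eigenvalue at wave number $p$ is at most $\sqrt3a^{3/2}|\sin(p/2)|$. Hence
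\[
\operatorname{Var}s_{ij}\le\frac{\sqrt3a^{3/2}}N\sum_{p\ne0}\frac{\sin^2(jp/2)}{|\sin(p/2)|},
\]
which gives the first bound. The tail estimate bounds the third central moment by a constant times $(\operatorname{Var}s_{ij})^{3/2}\le ja\operatorname{Var}s_{ij}$, which gives the second. $\square$

It follows that the event
\begin{equation}
\cG=\{|s_{ij}-ja|\le\ell^2\ \text{for all }i,j\}
\end{equation}
fails with probability $\lesssim N^2\exp(-\ell^{3/2}/C)$. Polynomially bounded quantities make negligible contributions outside $\cG$.

\subsection{Gaussian measurements}

Let $X$ be a real function of the coordinates, and let $Z$ be $X$ plus Gaussian noise of variance $\sigma^2$. Given $Z$, define the state $\psi_Z\propto\psi\,e^{-(Z-X)^2/4\sigma^2}$. After averaging over $Z$, the distribution of the coordinates is unchanged. By the localization formula \cite{CFKS}, the kinetic energy increases by
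\begin{equation}
\av{|\nabla X|^2}/8\sigma^2 .
\label{ims}
\end{equation}
For several measurements these costs add.

\subsection{Static stiffness}

We introduce the scales
\[
Q=\ell/d,\quad D=d\ell^{10},\quad J=\lfloor D/4a\rfloor,\quad\tau=\ell^4/d .
\]
Let $\hat g(k)$ be smooth, even, and nonincreasing in $|k|$, equal to 1 for $|k|\le1$ and to 0 for $|k|\ge2$. For a wire with density $\rho$, put $\nu=\hat g(k/4Q)(\rho-n)$.

Define the Coulomb tail by $t(x)=1/|x|$ for $|x|\ge D$ and $t(x)=2/D-|x|/D^2$ otherwise. Then
\begin{equation}
\hat t(k)=\frac4{k^2}\int_D^\infty\frac{1-\cos kr}{r^3}\,dr .
\end{equation}
Thus $0\le\hat t\le4/(kD)^2$, and $\hat t\sim2/(kD)^2$ for $|k|D\gg1$. The tail energy of a wire is $\cT=\frac12\sum_\alpha\hat t\,q_\alpha^2$. Finally, with $\sinc z=\sin z/z$, let
\begin{equation}
V(k)=\sum_{j\le J}\frac2{jm_j}\sinc^2\frac{kja}2,\qquad V_-=\frac V{1+\ell^{-4}} .
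\label{Vminus}
\end{equation}

\textbf{Lemma 3.} \textit{There are $A_1,A_2>0$, depending only on $\rs$, with the following property. Put}
\[
\Gamma(\nu)=\int(|\nu|-A_1\tau)_+^2,\qquad\Gamma'(\phi)=\int(|\phi|-A_2\tau)_+^2 .
\]
\textit{For every real function $\phi$ with spectrum in $|k|\le2Q$,}
\begin{align}
H-\cT-E_0\ge{}&(\phi,V_-\nu)-\tfrac12(\phi,V_-\phi)+C^{-1}\ell\,\Gamma(\nu)\nonumber\\
&-C\ell\,\Gamma'(\phi)-CNd^{-2}\ell^{-5}.
\label{static}
\end{align}

The proof is in Appendix~\ref{stiff}. The first two terms say that the static stiffness of the wire is at least $V_-$. The next two control atypically large fluctuations.

\subsection{Trial wave functions}

For periodic $\xi$ with $\|\xi'\|_\infty\le\frac12$, put $f(z)=z+\xi(z)$. Define a normalized, deformed state by
\[
\Psi_\xi(f(y_1),\dots,f(y_N))\prod_if'(y_i)^{1/2}=\Psi_0(y).
\]
Since $\Psi_0$ is translation invariant, the kinetic energy of $\Psi_\xi$ is
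\[
n\int\Big(\frac{\varepsilon_\text{kin}}{f'^2}+\frac{f''^2}{8f'^4}\Big)dz .
\]
For the same reason, the part of the potential energy linear in $\xi$ has zero mean. The remainder is $\sum\beta(s_{ij}+\xi(y_{i+j})-\xi(y_i),s_{ij})$. Therefore
\begin{equation}
\av{H}_{\Psi_\xi}-E_0\le(1+C\|\xi'\|_\infty)\frac n2\sum_\alpha\Omega_k^2\xi_\alpha^2,
\label{deform}
\end{equation}
where $\xi_\alpha=(\xi,e_\alpha)$, $\Omega_k^2=nk^2V_+(k)$, and
\begin{equation}
V_+=6a\varepsilon_\text{kin}+\frac{ak^2}4+\sum_j\av{\frac{2a}{s_{1j}}\sinc^2\frac{ks_{1j}}2}.
\label{Vplus}
\end{equation}
Splitting the sum at $j=N$ shows that $V_+\lesssim\ell+k^2$.

An infinitesimal deformation $v$ is generated by $\mathcal A_v=-\sum_i[v(x_i)\partial_i+v'(x_i)/2]$, and $(H-E_0)q_\alpha\Psi_0=\mathcal A_{e_\alpha'}\Psi_0$. Let $M_p$ be the $p$th moment of $H-E_0$ in the vector $q_\alpha\Psi_0$. The $f$-sum rule gives $M_1=nk^2/2$. Equation~(\ref{deform}) with $\xi=\eta e_\alpha'$ and $\eta\to0$ gives $M_3\le\Omega_k^2M_1$, by lower semicontinuity of the energy. This is the third-moment sum rule \cite{Puff} in the form of a bound. From $M_2^2\le M_1M_3$, $M_1^2\le M_0M_2$, and translation invariance,
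\begin{equation}
\|\mathcal A_v\Psi_0\|^2\le\frac n2\sum_\alpha\Omega_kv_\alpha^2,\qquad
\av{q_\alpha^2}_{\Psi_0}\ge\frac{\Omega_k}{2V_+}.
\label{sumrule}
\end{equation}

Let $x$ and $y$ be the configurations of wires 1 and 2. Our biwire trial state is
\begin{equation}
\Psi_\text{T}=\Psi_{\xi[y]}(x)\Psi_0(y),\qquad-n\xi'=\Theta(y)\,\lambda(k)(\rho_2-n),
\label{trial}
\end{equation}
where $\xi$ has zero mean and
\[
\lambda(k)=-\frac{p(k)\hat w(k)}{4\ell},\qquad p(k)=\hat g(k/Q)-\hat g(kd\ell^2).
\]
The cutoff $\Theta$ equals 1 on $\cG$ and falls linearly to 0 as $\max|s_{ij}-ja|$ increases to $2\ell^2$.

\section{Results and discussion}\label{results}

\subsection{Energies}

\textbf{Theorem.} \textit{For every $\rs>0$ and all sufficiently large $d$,}
\begin{equation}
\Delta E=-\frac{\sqrt{\rs}}{16\pi d^2\,[\ln(c_0d/\rs)+c(\rs,d)]^{3/2}},
\label{main}
\end{equation}
\textit{where $c_0=e^{5/2+\gamma}/4$ and}
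\begin{equation}
-A\ln(1+\rs^{-1/2})\le\liminf_{d\to\infty}c\le\limsup_{d\to\infty}c\le c_+ .
\label{bracket}
\end{equation}
\textit{Here $A$ is an absolute constant and}
\begin{equation}
c_+=-2\rs\varepsilon-4\rs^2\frac{d\varepsilon}{d\rs},
\label{cplus}
\end{equation}
\textit{with the derivative taken from the right. Moreover, $c_+=O(\rs^{-1/2})$ as $\rs\to\infty$.}

In particular, $d^2(\ln d)^{3/2}\Delta E\to-\sqrt{\rs}/16\pi$, with an error $O(1/\ln d)$. The proof occupies the next three subsections.

\subsection{Lower bound}

Put $\hat w_\text{s}=(\hat w-\hat t)\,\hat g(k/Q)$. For $|k|\ge Q$ we have $\hat w\lesssim e^{-|k|d}$, and hence $\hat w\le\hat t$. Thus $0\le\hat w-\hat w_\text{s}\le\hat t$ for all $k$. With $X_m=H_m-\cT_m-E_0$ it follows that
\begin{equation}
H_\text{bi}-2E_0\ge X_1+X_2+\sum_\alpha\hat w_\text{s}q_{1\alpha}q_{2\alpha}.
\label{split}
\end{equation}

The kernel norm of $\hat w_\text{s}$ is $\lesssim\|w-t\|_1\lesssim\ln\ell$. That of $[V_-(0)-V_-(k)]\hat g(k/2Q)$ is
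\[
\lesssim\sum_{j\le J}j^{-1}\min(1,Qj)\lesssim\ln\ell ,
\]
while $V_-(0)\gtrsim\ell$. By a geometric series, $\hat w_\text{s}/V_-$ has kernel norm $O(\ln\ell/\ell)$. Define
\[
\vartheta=\tfrac12\arcsin\frac{\hat w_\text{s}}{V_-},\quad\kappa=1-\cos\vartheta,\quad\omega=|k|\sqrt{nV_-}.
\]
Their power series show that $\kappa$ and $\sin\vartheta$ have kernel norms $o(1)$.

Take the ground state of $H_\text{bi}$ and condition on the configuration of wire 2. This leaves $\av{X_1}$ unchanged. For each mode with $\kappa>0$, measure $q_{1\alpha}$ with noise variance $\omega/(2\kappa V_-)$, and call the outcome $Z_\alpha$. The values of $|\nabla q_\alpha|^2$ for a cosine and sine pair add to $2nk^2$, so the total cost (\ref{ims}) is $\sum_\alpha\kappa\omega/4$. In each conditional state, apply Lemma~3 with
\begin{equation}
\phi=\sum_\alpha(\kappa Z_\alpha-\sin\vartheta\,q_{2\alpha})e_\alpha .
\end{equation}
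Since $\kappa-\kappa^2/2=\frac12\sin^2\vartheta$, the mean of $(\phi,V_-\nu_1)-\frac12(\phi,V_-\phi)$ is
\begin{equation}
\sum_\alpha\av{\frac{V_-}2\sin^2\vartheta\,(q_{1\alpha}^2-q_{2\alpha}^2)-\frac{\hat w_\text{s}}2q_{1\alpha}q_{2\alpha}-\frac{\kappa\omega}4}.
\label{square}
\end{equation}

The noise part of $\phi$ is Gaussian, with pointwise variance $L^{-1}\sum_\alpha\kappa\omega/2V_-\lesssim Q^2=\tau^2/\ell^6$. Its contribution to $\Gamma'$ is negligible. The rest of $\phi$ is $\kappa\nu_1-\sin\vartheta\,\nu_2$. Young's inequality and the small kernel norms give
\[
\av{\Gamma'(\phi)}\le o(1)\av{\Gamma(\nu_1)+\Gamma(\nu_2)}+\text{negligible}.
\]

Now add the corresponding bound on $\av{X_2}$. The $\Gamma$ terms dominate the $\Gamma'$ terms. The squares in Eq.~(\ref{square}) cancel between the wires, and the cross terms cancel the interaction in Eq.~(\ref{split}). We are left with
\begin{equation}
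2N\Delta E_N\ge-\sum_\alpha\omega(1-\cos\vartheta)-CNd^{-2}\ell^{-5}.
\label{lower}
\end{equation}
If $\omega_\pm^2=nk^2(V_-\pm\hat w_\text{s})$, then $\omega\cos\vartheta=\frac12(\omega_++\omega_-)$. A static inequality has thus produced the plasmon zero-point formula as a lower bound.

\subsection{Upper bound}

The kernel norm of $\lambda$ is $\lesssim(\|\lambda\|_2\|\lambda'\|_2)^{1/2}\le\ell^C$. Where $\Theta\ne0$, the antiderivative of $\rho_2-n$ is $O(\ell^2)$. Hence the $m$th derivative of $\xi$ is $O(\ell^Cd^{-m})$ for $m\le2$. The potential $\Phi=\hat w(\rho_2-n)$ satisfies $\|\Phi''\|_\infty\lesssim\ell^2\|w'''\|_1\lesssim\ell^2d^{-3}$.

The energy of $\Psi_\text{T}$ exceeds $2E_0$ by three terms. We evaluate them on $\cG$, the complement being negligible.

(i) By Eq.~(\ref{deform}), the energy of wire 1 increases by at most $\frac12\sum_\alpha V_+\lambda^2q_{2\alpha}^2+O(N\ell^Cd^{-3})$.

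(ii) The interwire energy is
\[
n\int\Phi(z+\xi(z))\,dz=\sum_\alpha\hat w\lambda q_{2\alpha}^2+O(N\ell^Cd^{-3}).
\]

(iii) Since $\Psi_\xi$ is real and normalized, the kinetic energy of wire 2 increases by
\[
\frac12\sum_i\|\partial\Psi_\xi/\partial y_i\|^2=\frac12\sum_i\|\mathcal A_{\zeta_i/f'}\Psi_0\|^2 .
\]
Here $\zeta_i=\partial\xi/\partial y_i$ is $a$ times the kernel of $\lambda$, centered at $y_i$. By Eq.~(\ref{sumrule}),
\[
\|\mathcal A_{\zeta_i}\Psi_0\|^2\le\frac a{2L}\sum_\alpha\Omega_k\lambda^2\lesssim\ell^Cd^{-2}.
\]
The difference $\zeta_i/f'-\zeta_i$ has $H^1$ norm $O(\ell^Cd^{-3/2})$, and $\Omega_k\lesssim\ell+k^2$. The increase is therefore at most $\frac14\sum_\alpha\Omega_k\lambda^2+O(N\ell^Cd^{-5/2})$.

Equation~(\ref{Vp2}) below gives $V_+=2\ell+O(\ln\ell)$ on the support of $p$. The coefficient $\hat w\lambda+\frac12V_+\lambda^2$ of $q_{2\alpha}^2$ is thus nonpositive, and we may insert the lower bound (\ref{sumrule}) on $\av{q_{2\alpha}^2}$. This yields
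\begin{align}
2N\Delta E_N\le{}&-\sum_\alpha\frac{\sqrt n\,|k|\hat w^2}{8V_+^{3/2}}\Big[1-\Big(1-\frac{pV_+}{2\ell}\Big)^2\Big]\nonumber\\
&+O(N\ell^Cd^{-5/2}).
\label{upper}
\end{align}

\subsection{Constant in the logarithm}

We evaluate both bounds to relative accuracy $o(1/\ell)$. Consider the window $\ell^{-2}\le|k|d\le2\ell$. The stiffness of the classical chain is
\[
V_\text{cl}=\sum_j\frac2j\sinc^2\frac{kja}2=3-2\ln|ka|+O(k^2).
\]
In the window the terms with $j>J$ sum to $o(1)$. By Lemma~2, $\sum_j(1-1/m_j)/j\le A\ln(1+\rs^{-1/2})$. Hence
\begin{equation}
V_-\ge V_\text{cl}-2A\ln(1+\rs^{-1/2})-o(1).
\label{Vm2}
\end{equation}
The $s$ derivative of $[1-\sinc^2(ks/2)]/s$ is $O(k^2/(1+k^2s^2))$. Replacing $s_{1j}$ by $ja$ in this function changes its sum over $j$ by $O(\ell^2|k|)$ on $\cG$. Equation~(\ref{Vplus}) then gives
\begin{equation}
V_+=V_\text{cl}+2a(3\varepsilon_\text{kin}+\varepsilon_\text{pot})+o(1).
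\label{Vp2}
\end{equation}

Rescaling lengths by $a$ shows that $a^2\varepsilon_N$ is concave and increasing in $a$, with derivative $a\varepsilon_\text{pot}$. By concavity, the lower limit of these derivatives is at least the right derivative of $a^2\varepsilon$. Therefore
\[
\limsup_{N\to\infty}a(3\varepsilon_\text{kin}+\varepsilon_\text{pot})\le3a\varepsilon-2\frac{d(a^2\varepsilon)}{da}=c_+ .
\]
This also gives $c_+\le3a\varepsilon$. For large $a$, orbitals of width $a^{3/4}$ on the lattice sites give $\varepsilon=O(a^{-3/2})$, so $c_+=O(\rs^{-1/2})$.

In Eq.~(\ref{lower}),
\[
\omega(1-\cos\vartheta)=\frac{\sqrt n\,|k|\hat w_\text{s}^2}{8V_-^{3/2}}\,[1+o(1/\ell)] .
\]
Modes below the window contribute $O(Nd^{-2}\ell^{-5})$, and inside it $\hat w_\text{s}^2\le\hat w^2+O(\ell^{-32})$. In Eq.~(\ref{upper}) the square bracket is nonnegative, and it equals $1-o(1/\ell)$ where $p=1$.

Both bounds have now been reduced to the sum of $\sqrt n|k|\hat w^2/8[V_\text{cl}+2c]^{3/2}$. Here $c$ is, up to $o(1)$, the corresponding end point in Eq.~(\ref{bracket}). Dividing by $2N$ and putting $z=|k|d$, the sum becomes
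\[
\frac{\sqrt{\rs}}{16\pi d^2}\int_{\ell^{-2}}^{2\ell}\frac{2zK_0(z)^2\,dz}{[\ln(d/a)+\frac32+c-\ln z]^{3/2}} .
\]
The identity $\int_0^\infty z^{s-1}K_0^2\,dz=2^{s-3}\Gamma(s/2)^4/\Gamma(s)$, in which $\Gamma$ is the gamma function, shows that $2zK_0^2$ is a probability density under which $\ln z$ has mean $\ln2-\gamma-1$. Replacing $\ln z$ by its mean causes a relative error $O(\ell^{-2})$. Equations~(\ref{main}) and (\ref{bracket}) follow. $\square$

\subsection{Comparison with published data}

The theorem gives $d^2\Delta E\to0$. The fitting form of Ref.~\cite{Sharma}, for which $d^2\Delta E$ tends to a nonzero constant, is thus not asymptotically correct. At low density Eq.~(\ref{main}) agrees with Eq.~(\ref{rpa}) if $b\approx0.44\rs$.

At high density, neglecting the monowire correlation energy gives $\varepsilon\approx\pi^2/24\rs^2+(\ln2\pi-\frac32)/2\rs$, and so
\begin{equation}
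c_+\approx\frac{\pi^2}{4\rs}+\ln2\pi-\frac32 .
\label{hd}
\end{equation}
Table~\ref{tab} compares Eq.~(\ref{main}), evaluated at this value of $c$, with some of the VMC energies. The separations are too small for the theorem to apply, so this is only an illustration. The agreement is within 10\% with no fitted parameter. The local exponent of Eq.~(\ref{main}) at these points is between 2.1 and 2.2, which accounts for the apparent $d^{-2}$ decay.

\begin{table}[b]
\caption{\label{tab}$-\Delta E$ in units of $10^{-3}$ a.u.\ per electron.}
\begin{ruledtabular}
\begin{tabular}{lcc}
$(\rs,d)$ & Eqs.~(\ref{main}) and (\ref{hd}) & VMC \cite{Sharma}\\ \hline
(0.2, 0.2) & 4.08 & 4.22(5)\\
(0.2, 0.4) & 0.95 & 1.03(4)\\
(0.4, 0.4) & 3.35 & 3.53(2)\\
(0.4, 1.0) & 0.46 & 0.50(2)
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Conclusions}\label{concl}

We have proved that the interaction energy of an infinitely thin EEBW is asymptotic to $-\sqrt{\rs}/[16\pi d^2(\ln d)^{3/2}]$ at every density, for the full Hamiltonian in the thermodynamic limit. This corrects the $d^{-2}$ law of Ref.~\cite{Sharma} and shows that the leading RPA coefficient is exact. The argument of the logarithm, which Eq.~(\ref{rpa}) leaves undefined for this model, is bounded by Eq.~(\ref{bracket}). At low density it is $(c_0d/\rs)[1+O(\rs^{-1/2})]$.

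We have not shown that $c$ converges at fixed $\rs$, and the two bounds on it are far apart at high density. Inserting the exact compressibility in the plasmon frequency suggests the limit $\rs^3\,d^2\varepsilon/d\rs^2$, but this remains a conjecture.

\appendix

\section{Proof of the static inequality}\label{stiff}

We drop the center-of-mass kinetic energy and fix the center of mass. Let $\psi$ be a state on the resulting simplex. Until the last step, we assume that $\phi$ has zero mean, spectrum in $|k|\le4Q$, and
\begin{equation}
\|\phi\|_\infty\le\tau/100a^2 .
\label{smallphi}
\end{equation}

\textit{Step 1: Measurement and coupling.} Measure every $x_i$ with noise $\sigma=d\ell^3$, and call the outcomes $Z_i$. This costs at most $Nd^{-2}\ell^{-6}$. Apply Lemma~1 to each conditional state. We obtain a joint distribution of $(x,Z,y)$ in which $y$ is independent of $Z$.

Both $t(r)$ and $1/r-t(r)$ are convex for $r>0$. Write $\beta=\beta^t+\tilde\beta$ for their respective heights above the tangent at $s$. If $r,s\le D$, then $\tilde\beta=\beta$. If $s\le D/2$ and $r>D$, convexity gives
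\[
\tilde\beta\ge\beta(D,s)\frac{r-s}{D-s}\ge\frac\beta2 .
\]
Thus $\tilde\beta_{ij}\ge\beta_{ij}/2$ on $\cG$ for $j\le J$.

Let $h(z)=\sqrt{1+z^2}-1$, which is convex and comparable to $\min(z^2,|z|)$. Put
\[
B=\Big\langle1_\cG\sum_{i,\,j\le J}\tilde\beta_{ij}\Big\rangle,\qquad B'=\Big\langle\sum_ih(\delta_{i1})\Big\rangle .
\]
On $\cG$ we have $s_{i1}\le2\ell^2$, so $B'\lesssim\ell^6B$ up to a negligible term. The Jensen and Cauchy-Schwarz inequalities give
\begin{equation}
\sum_i\av{h(\delta_{ij}/j)}\le B',\quad\sum_i\frac{\av{|\delta_{ij}|}}j\lesssim\sqrt{NB'}+B' .
\label{jensen}
\end{equation}
All errors below will be bounded by a constant times
\[
\cR=\ell^{-5}(B+Nd^{-2}).
\]

\textit{Step 2: The tail.} We have $\cT(x)=\cT_0+\sum[t(r_{ij})-t(ja)]$, where the lattice value is $\cT_0\lesssim N/D^2$. By Eq.~(\ref{zero}),
\begin{align*}
\cT(x)-\sum\beta^t_{ij}={}&\cT_0+\sum\beta^t(s_{ij},ja)\\
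&+\sum[t'(s_{ij})-t'(ja)]\delta_{ij}.
\end{align*}
On $\cG$ only $j>J$ contributes on the right. The first sum there is $O(N\ell^4/D^2)$. The second is $\lesssim\ell^2\sum_{i,\,j>J}|\delta_{ij}|/j^3$, whose mean is $\lesssim(\ell^2/D)(\sqrt{NB'}+B')\lesssim\cR$. Lemma~1 therefore gives
\begin{equation}
\av{H-\cT}_\psi-E_0\ge B-C\cR .
\label{XB}
\end{equation}

\textit{Step 3: Mean positions.} Let a bar denote the mean conditional on $Z$. Put $P=\lfloor d^{4/3}\rfloor$ and $\hat x_i=P^{-1}\sum_{j\le P}(Z_{i+j}-ja)$, where $Z_{i+N}=Z_i+L$. The difference $\hat x_i-x_i$ is the sum of three averages over $j$: of the noise, of $s_{ij}-ja$, and of $\delta_{ij}$. Since $\hat x_i$ depends only on $Z$, Jensen's inequality gives
\begin{align*}
\sum_i\av{h(Q(x_i-\bar x_i))}&\lesssim\sum_i\av{h(Q(x_i-\hat x_i))}\\
&\lesssim Q^2(N\sigma^2/P+N\ell+P^2B').
\end{align*}
The function $\Phi=V\phi$ has $m$th derivative $O(\ell\tau Q^m)$. Its first-order Taylor remainder about $\bar x_i$ is thus $\lesssim\ell\tau\,h(Q(x_i-\bar x_i))$, and the linear term has zero mean. The total error is $\lesssim\ell^Cd^{-1/3}(Nd^{-2}+B)$, so
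\begin{equation}
\av{(\phi,V\nu)}=\Big\langle\sum_i\Phi(\bar x_i)\Big\rangle+O(\cR).
\end{equation}

\textit{Step 4: Linearization.} Let $f_j(z)$ be the average of $\phi$ over $[z,z+ja]$. Then $\sinc^2(kja/2)\phi$, evaluated at $z$, is the average of $f_j$ over $[z-ja,z]$. The intervals $[\bar x_i,\bar x_{i+j}]$ cover the cell exactly $j$ times, and $f_j$ has zero mean. Also $\bar r_{ij}-ja=\bar\delta_{ij}$, because $y$ is independent of $Z$. Hence, exactly,
\[
\sum_i\Phi(\bar x_i)=-\sum_{i,\,j\le J}\frac2{j^2am_j}\int_{\bar x_i}^{\bar x_i+\bar\delta_{ij}}f_j .
\]
Replacing $f_j$ by $f_j(\bar x_i)$ changes each term by $\lesssim(\tau/j)(1+Qj)h(\bar\delta_{ij}/j)$. The mean total change is $\lesssim\tau(\ell+QJ)B'\lesssim\cR$. Thus
\begin{equation}
\av{(\phi,V\nu)}=\Big\langle\sum_{i,\,j\le J}\theta_{ij}\delta_{ij}\Big\rangle+O(\cR),\quad\theta_{ij}=-\frac{2f_j(\bar x_i)}{j^2am_j}.
\label{linear}
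\end{equation}
The coefficients $\theta_{ij}$ depend only on $Z$.

\textit{Step 5: Completing the square.} Call a pair $(i,j)$ \textit{strained} if $d^{1/6}\le j\le d^{1/3}$ and $|\delta_{ij}|>\tau j$. Put $\eta=d^{-1/2}$. On $\cG$ there are three cases, in which we omit the indices.

(a) For a strained pair, $s\le2ja$ and $r/|\delta|\le1+2a/\tau$. Equation~(\ref{smallphi}) gives $|\theta\delta|\le\beta/4$, so $\tilde\beta-\theta\delta\ge\beta/4$.

(b) For any other pair with $|\delta|\le\eta ja$, we have $\tilde\beta=\beta$ and
\[
\beta-\theta\delta\ge-\theta^2rs^2/4\ge-\theta^2(s+\eta ja)s^2/4 .
\]

(c) For the remaining pairs, $|\theta\delta|\lesssim(\tau/\eta j)h(\delta/j)$. Their total has mean $O(\cR)$.

Given $Z$, the mean of $\theta^2(s+\eta ja)s^2/4$ is at most $(1+\eta)af_j(\bar x_i)^2/jm_j$. Comparing a Riemann sum with its integral gives
\[
\Big|a\sum_if_j(\bar x_i)^2-\int f_j^2\Big|\lesssim\tau^2\sum_i(Q+|\bar\delta_{i1}|).
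\]
Moreover, $\sum_{j\le J}\int f_j^2/jm_j=\frac12(\phi,V\phi)\lesssim N\ell\tau^2$. The factor $1+\eta$ and the Riemann errors therefore contribute $O(\cR)$. With Eq.~(\ref{linear}),
\begin{align}
B\ge{}&\av{(\phi,V\nu)}-\tfrac12(\phi,V\phi)\nonumber\\
&+\tfrac14\Big\langle1_\cG\sum_\text{strained}\beta_{ij}\Big\rangle-C\cR .
\label{Bbound}
\end{align}

\textit{Step 6: Large density fluctuations.} Work on $\cG$, and fix $z$ and $j\in[d^{1/6},d^{1/3}]$. Let $F$ be the kernel of $\hat g(k/4Q)$ centered at $z$, and put $F_i=F(x_i)$. The intervals $I_i=[x_i,x_{i+j}]$ cover the line $j$ times, so
\[
\nu(z)=\frac nj\sum_{i\in\mathbb Z}\Big[ja\,\frac{F_i+F_{i+j}}2-\int_{I_i}F\Big].
\]
We may write $s_{ij}-ja=u_{i+j}-u_i$ with $|u_i|\le\ell^2$. By summation by parts, replacing $ja$ by $s_{ij}$ changes the right side by at most $n\ell^2\|F'\|_1\lesssim\tau$.

Let $G(x)=Q/(1+Q|x|)^2$. Then $|F(x)|+Q^{-2}|F''(x)|\lesssim G(z-x)$. After the replacement, each square bracket has magnitude
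\[
\lesssim\big[|\delta_{ij}|/r_{ij}+(Qj)^2\big]\int_{I_i}G(z-x)\,dx .
\]
For $r_{ij}\le4ja$ this is the trapezoidal rule, since $G$ varies by a bounded factor on $I_i$. For $r_{ij}>4ja$ it holds because $|\delta_{ij}|/r_{ij}\ge\frac12$ and each term is separately bounded by a constant times the integral of $G$.

Now $(Qj)^2\le\tau$, and $|\delta_{ij}|/r_{ij}\lesssim\tau$ for unstrained pairs. For a suitable $A_1$ we therefore have $|\nu|\le A_1\tau+C\,G*\chi_j$, where
\[
\chi_j=\frac1j\sum_{i\ \text{strained}}\frac{|\delta_{ij}|}{r_{ij}}1_{I_i}.
\]
The Young and Cauchy-Schwarz inequalities give
\[
\Gamma(\nu)\lesssim\|\chi_j\|_2^2\le\frac1j\sum_{i\ \text{strained}}\frac{\delta_{ij}^2}{r_{ij}}\lesssim j\sum_{i\ \text{strained}}\beta_{ij}.
\]
Dividing by $j$ and summing over $j$, we find $\ell\,\Gamma(\nu)\lesssim\sum_\text{strained}\beta_{ij}$.

Combine this with Eqs.~(\ref{XB}) and (\ref{Bbound}). Since $B\ge0$, the factor $1+\ell^{-4}$ in Eq.~(\ref{Vminus}) absorbs the terms $C\ell^{-5}B$. This proves Eq.~(\ref{static}), without the $\Gamma'$ term, under assumption (\ref{smallphi}).

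\textit{Step 7: Arbitrary amplitude.} Let $\phi$ be as in Lemma~3, and choose $A_2=1/(400a^2\|g\|_1)$. Put
\[
\phi^\sharp=\phi\,1_{|\phi|>2A_2\tau},\qquad\phi_>=\hat g(k/2Q)\phi^\sharp .
\]
The function $\phi_<=\phi-\phi_>=\hat g(k/2Q)(\phi-\phi^\sharp)$ is bounded by $\tau/200a^2$. After its mean is removed it satisfies Eq.~(\ref{smallphi}). Removing the mean can only increase $\mathcal Q(\phi)=(\phi,V_-\nu)-\frac12(\phi,V_-\phi)$.

We have $\|\phi^\sharp\|_2^2+\tau\|\phi^\sharp\|_1\lesssim\Gamma'(\phi)$, and $V_-$ has kernel norm $O(\ell)$. Hence
\begin{align*}
\mathcal Q(\phi)-\mathcal Q(\phi_<)&\le(\phi_>,V_-(\nu-\phi_<))\\
&\lesssim\ell\,\Gamma'(\phi)+\ell\sqrt{\Gamma'(\phi)\Gamma(\nu)} .
\end{align*}
The last term is bounded by half of the $\Gamma$ term already obtained, plus $C\ell\,\Gamma'(\phi)$. This proves Lemma~3. $\square$

\section{Finite-size effects}\label{fse}

We treat the biwire; deleting wire 2 gives the monowire case. Let $e_N$ be the ground-state energy per electron. For large $N\ge d^5$ and $N/3\le N'\le3N$ we show that
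\begin{equation}
e_{N'}\le e_N+Cd\,N^{-1/4}\ln^2N .
\label{step}
\end{equation}
Exchanging $N$ and $N'$ and summing along a geometric sequence then proves convergence and Eq.~(\ref{size}). The argument uses averaging over cells \cite{CLY} and localization in Fock space \cite{Lewin}. In this appendix $D=N^{1/4}$ for both system sizes. We put $f=(1-|x|/D)_+^2$, so that $t=(1-f)/|x|$.

Let $v_{11}=v_{22}=1/|x|$ and $v_{12}=v_{21}=w$. Choose the additive constants of the periodic pair potentials $V_{mm'}$ so that $V_{mm'}\ge0$ and $V_{mm'}=v_{mm'}+O(\ln N/N)$ for $|x|\le L/2$. Then $H_\text{bi}$ differs by a constant from $H^+=T+\sum_\text{pairs}V\ge0$, where $T$ is the kinetic energy. A lattice of localized orbitals shows that in the ground state
\begin{equation}
\Big\langle T+\sum_\text{pairs}v\Big\rangle\lesssim N\ln N .
\label{apriori}
\end{equation}

Put $H^f=T+\sum_\text{pairs}vf$ and $u=(1/|x|-w)(1-f)$. The remainder $Y=H_\text{bi}-H^f$ is
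\[
Y=2Nc_D+\cT_1+\cT_2+W[t]-W[u]+O(N/D^2).
\]
Here $c_D=-\sum_jf(ja)/ja-\frac n2\int wf$ is the same for both sizes. We have $\cT_1+\cT_2+W[t]\ge0$ and $0\le u\le\min(2dw/D,d^2/|x|^3)$. By Eq.~(\ref{apriori}),
\begin{equation}
e_N\ge\av{H^f}/2N+c_D-C(d/D)\ln N .
\label{fslow}
\end{equation}
In contrast, the mean of $Y$ over independent uniform positions is $c_D+O(1/D)$ per electron.

We next build a mixed trial state of length $L'=N'a$. Let $10\le R\le D$. Take a cutoff $0\le\chi\le1$ on $[0,R]$, with bounded slope, that vanishes within distance 1 of the ends and equals 1 beyond distance 2. Localize the translation-invariant ground state of size $N$ with $\chi$. This gives a state of variable particle number, whose reduced density matrices are the original ones multiplied by $\chi$ in each argument \cite{Lewin}. Place $\lfloor(1-1/R)L'/R\rfloor$ independent copies side by side.

Within a copy, the pair density is at most the original one, $\rho^{(2)}_{mm'}$. Between copies it is at most $n^2$. With $f_R=(1-|x|/R)_+$, the mean of $H^+$ is thus at most $\mathcal E_R+CN/R$, where
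\[
\mathcal E_R=\frac{N'}N\av{T}+\frac{L'}2\sum_{m,m'}\int V'_{mm'}\big[f_R\rho^{(2)}_{mm'}+(1-f_R)n^2\big].
\]
Here $V'$ has period $L'$, and $0\le\mathcal E_R\lesssim N\ln N$.

By Eq.~(\ref{apriori}), the particle number in one copy has variance $\lesssim R^2\ln N$. Chebyshev's inequality shows that each wire holds between $(1-7/R)N'$ and $N'$ electrons, except with probability $O(R^3\ln N/N)$. Condition on this event. Because $H^+\ge0$, the energy rises by at most $CN^{3/4}\ln^2N$.

Put the missing electrons in equally spaced, disjoint orbitals in the unused interval, whose length is at least $L'/R$. The mean density of the other electrons is at most $2n$, so this costs $O(N\ln N/R)$. The ground-state energy of $H^+$ at size $N'$ is therefore at most
\[
\mathcal E_R+CN\ln N/R+CN^{3/4}\ln^2N .
\]
For $0<R<10$ this bound holds trivially.

Average over $0<R<D$ with weight $2R/D^2$. This turns $f_R$ into $f$ and $1/R$ into $2/D$. Replacing $V'f$ by $vf$ costs $O(D\ln^2N)$, by Eq.~(\ref{apriori}). The kinetic and $\rho^{(2)}$ terms now give $(N'/N)\av{H^f}$. The $n^2$ term, together with the constant $H_\text{bi}-H^+$, gives the mean of $Y$ over independent uniform positions, up to $O(\ln N)$. Hence
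\[
e_{N'}\le\av{H^f}/2N+c_D+CN^{-1/4}\ln^2N .
\]
With Eq.~(\ref{fslow}), this proves Eq.~(\ref{step}).

\begin{thebibliography}{99}
\bibitem{Schulz} H. J. Schulz, Phys. Rev. Lett. \textbf{71}, 1864 (1993).
\bibitem{Lee} R. M. Lee and N. D. Drummond, Phys. Rev. B \textbf{83}, 245114 (2011).
\bibitem{Chang} D. Chang, R. Cooper, J. Drummond, and A. Young, Phys. Lett. A \textbf{37}, 311 (1971).
\bibitem{Dobson} J. F. Dobson, A. White, and A. Rubio, Phys. Rev. Lett. \textbf{96}, 073201 (2006).
\bibitem{clusters} \textit{Do 1-dimensional metals prefer to form even-numbered van der Waals clusters?}, arXiv:2508.16214.
\bibitem{LT} E. H. Lieb and W. E. Thirring, Phys. Rev. A \textbf{34}, 40 (1986).
\bibitem{AS} I. Anapolitanos and I. M. Sigal, arXiv:1205.4652.
\bibitem{DN} N. D. Drummond and R. J. Needs, Phys. Rev. Lett. \textbf{99}, 166401 (2007).
\bibitem{Sharma} R. O. Sharma, N. D. Drummond, V. Ashokan, K. N. Pathak, and K. Morawetz, \textit{Ground-state properties of electron-electron biwire systems}, arXiv:2104.00494.
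\bibitem{BoLe} S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. \textbf{10}, 1028 (2000); see also D. Cordero-Erausquin, arXiv:1504.06147.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{Villani} C. Villani, \textit{Topics in Optimal Transportation} (American Mathematical Society, 2003), Theorem 1.3.
\bibitem{KPB} S. Karlin, F. Proschan, and R. E. Barlow, Pacific J. Math. \textbf{11}, 1023 (1961).
\bibitem{LV} L. Lov\'asz and S. Vempala, Random Struct. Algorithms \textbf{30}, 307 (2007).
\bibitem{Pei} Y. R. Pei, \textit{Uniform displacement bounds and Gibbs limits for periodic one-dimensional Riesz gases}, arXiv:2609.28503.
\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \textit{Schr\"odinger Operators} (Springer, 1987), Sec.~3.1.
\bibitem{Puff} R. D. Puff, Phys. Rev. \textbf{137}, A406 (1965).
\bibitem{CLY} J. G. Conlon, E. H. Lieb, and H.-T. Yau, Commun. Math. Phys. \textbf{116}, 417 (1988).
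\bibitem{Lewin} M. Lewin, J. Funct. Anal. \textbf{260}, 3535 (2011).
\end{thebibliography}

\end{document}
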